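# A short proof of the existence of self-similar steady Navier–Stokes flows in every dimension $n\ge 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the steady Navier–Stokes equations on $\mathbb R^n\setminus\{0\}$, $n\ge4$, have a regular $(-1)$-homogeneous solution for every locally Lipschitz $(-3)$-homogeneous force, and that this solution is unique when the force is small. One elementary Hardy-type inequality, applied twice, replaces both the auxiliary integrability estimates and the regularity criterion on which the earlier proofs depend.

## 1. Introduction

Let $\mathbb R^n_*=\mathbb R^n\setminus\{0\}$ and let $S$ be the unit sphere. We write $\|\cdot\|_q$ for the norm of $L^q(S)$, and $\nabla$ always denotes the full Euclidean gradient. Consider

$$-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^n_*. \tag{1}$$

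Throughout, $f$ is locally Lipschitz on $\mathbb R^n_*$ and $(-3)$-homogeneous, and

$$F=\|f\|_{\operatorname{Lip}(S)}=\|f\|_\infty+\|\nabla f\|_\infty .$$

A *self-similar solution* is a $(-1)$-homogeneous field $u\in C^2(\mathbb R^n_*)$ that solves (1) for some $p$.

**Theorem 1.** *Let $n\ge4$.*

1. *There is a self-similar solution $u$ such that, for every $\alpha\in(0,1)$, $u\in C^{2,\alpha}_{\rm loc}(\mathbb R^n_*)$ and*
$$\|u\|_{C(S)}+\|\nabla u\|_{C(S)}+\|\nabla^2u\|_{C^\alpha(S)}\le C(n,\alpha,F).$$
2. *If $f$ is smooth away from the origin, so is $u$.*
3. *There is $\varepsilon(n)>0$ such that the self-similar solution is unique if $F\le\varepsilon(n)$.*

### Previous results

Shi [Sh] proved existence for $n=4$. Bang, Gui, Liu, Wang and Xie [B] proved Theorem 1 for $4\le n\le16$. The restriction $n\le16$ was then removed independently by Gui, Liu, Wang and Xie [GLWX] and by Ma [M], both building on work of Wang and Yang [WY]. Their estimates assume $n\ge6$ and $n\ge7$ respectively, and they refer to earlier work for the lower dimensions.

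The proofs in [B], [GLWX] and [M] each have two difficult stages. Both concern the head pressure $H=p+\frac12|u|^2$.

**(a) Bounding $H_+$ in $L^\theta$ for some $\theta>n/2$.** The obstacle is the term $f\cdot u$ in the equation for $H$.

- In [B] it is handled by a nonlinear duality estimate for the pressure.
- In [GLWX] it is handled through the auxiliary flux $\nabla(-\Delta)^{-1}(|f||u|)$, using Morrey bounds, BMO and the John–Nirenberg inequality.
- In [M] a similar flux on the sphere is estimated by dyadic decomposition of the Green function and interpolation.

**(b) Passing from this bound to a pointwise bound for $u$.** All three papers quote the regularity criterion of Li and Yang [LY, Proposition 2.3], which is itself deduced from earlier regularity theory. The criterion also requires a $W^{1,n/(n-1)}$ bound for $p$, which [B] and [GLWX] obtain from weighted Calderón–Zygmund theory.

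### What is new

The statement of Theorem 1 is known. Our contribution is a proof in which both stages follow from the classical inequality

$$\int Vw^2\le \|(-\Delta)^{-1}V\|_{L^\infty}\int|\nabla w|^2\qquad(V\ge0).$$

A single weighted identity controls the Newtonian potentials of both $|u|$ and $|H|$. We can therefore apply the inequality twice, with the roles of $u$ and $H$ exchanged:

- for (a), $V=1+|u|$ and $w$ is a power of $H_+$ (Step 3 below);
- for (b), $V=F+|H|$ and $w$ is $u$ times a singular weight (Step 4 below).

This removes the auxiliary flux, all estimates of $\nabla p$, and the regularity criterion. The result is the following estimate.

**Proposition 2.** *Let $n\ge4$, $\Lambda>0$ and $F\le\Lambda$. Every self-similar solution satisfies $\|u\|_\infty\le C(n,\Lambda)\,F$.*

Because this bound is linear in $F$, existence and uniqueness follow in a few lines, with no Liouville theorem or degree computation.

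We quote no result about the Navier–Stokes equations. We use only the Sobolev embedding and extension theorems, Weyl's lemma and Schauder estimates for the Laplacian, the Stokes fundamental solution, and Schaefer's fixed point theorem.

Several ingredients are borrowed, and are proved again here. Step 1 and the test function in Step 3 come from [B]; that test function goes back to Šverák and Tsai (see [Sv]). The weighted identity in Step 2 is due to Frehse and Růžička [FR1, FR2]. Using it to obtain a sublinear inequality for $H_+$ is the strategy of [WY, GLWX, M]. The small increase of the singularity of the weight in Step 4 is in the spirit of the hole-filling technique.

## 2. Two lemmas

Let $D=\{\frac12<|x|<2\}$. Fix a radial $\zeta\in C_c^\infty(\mathbb R^n_*)$ with $0\le\zeta\le1$ and $\zeta=1$ for $\frac13\le|x|\le3$.

For homogeneous functions $g$ of a given degree $d$, the $L^q$ norms on $S$ and on any fixed annulus are comparable, and so are the Hölder norms. If $d\neq0$, Euler's identity $x\cdot\nabla g=d\,g$ shows that $\|\nabla g\|_2$, $\|g\|_{W^{1,2}(S)}$ and $\|g\|_{W^{1,2}(D)}$ are comparable. We use these facts freely.

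For a bounded function $V\ge0$ on $D$, put

$$K(V)=\sup_{y\in D}\int_D V(x)\,|x-y|^{2-n}\,dx .$$

**Lemma 3.** *For all $w\in W^{1,2}(D)$,*
$$\int_DVw^2\le C(n)\,K(V)\,\|w\|^2_{W^{1,2}(D)}.$$

*Proof.* This is the classical ground state substitution. Assume $K(V)>0$ and let $\psi$ be the Newtonian potential of $V\mathbf 1_D$. Then $\psi$ is positive and $C^1$ on $\mathbb R^n$, $-\Delta\psi=V\mathbf 1_D$, and $\psi\le C(n)K(V)$ on $D$. Extend $w$ to a compactly supported function in $W^{1,2}(\mathbb R^n)$ of comparable norm. Testing with $w^2/\psi$ gives

$$\int_D\frac{Vw^2}{\psi}=\int_{\mathbb R^n}\Big(2\nabla w\cdot\frac{w\nabla\psi}{\psi}-\Big|\frac{w\nabla\psi}{\psi}\Big|^2\Big)\le\int_{\mathbb R^n}|\nabla w|^2.\qquad\square$$

Next we write (1) as an integral equation. Let

$$G_{ij}(x)=\frac1{2|S|}\Big(\frac{\delta_{ij}}{(n-2)|x|^{n-2}}+\frac{x_ix_j}{|x|^n}\Big)$$

be the Stokes fundamental solution [Ga, Chapter IV], and let $\Gamma$ be the fundamental solution of $-\Delta$. For compactly supported vector fields $g$,

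$$\operatorname{div}(G*g)=0,\qquad-\Delta(G*g)=g+\nabla\operatorname{div}(\Gamma*g). \tag{2}$$

Let $X$ be the Banach space of continuous $(-1)$-homogeneous vector fields on $\mathbb R^n_*$, with norm $\|\cdot\|_\infty$. For $u,v\in X$ put $Q(u,v)=\sum_j(\partial_jG)*(u_jv)$.

If $s,t<n<s+t$, the integral $\int_{\mathbb R^n}|x-y|^{-s}|x|^{-t}dx$ is finite and independent of $y\in S$. Also, for $0<\alpha<1$, a smooth $(-s)$-homogeneous kernel $k$ with $s>0$ satisfies

$$|k(z)-k(z')|\le C|z-z'|^\alpha\big(|z|^{-s-\alpha}+|z'|^{-s-\alpha}\big).$$

Apply these two facts to $G$ and $\nabla G$. Since $n\ge4$, the integrals $G*f$ and $Q(u,v)$ converge absolutely and belong to $X$, and

$$\|G*f\|_{C^\alpha(S)}\le C(n,\alpha)F,\qquad \|Q(u,v)\|_{C^\alpha(S)}\le C(n,\alpha)\|u\|_\infty\|v\|_\infty. \tag{3}$$

If $u$ is a self-similar solution, then $\nabla p$ is continuous and $(-3)$-homogeneous, so $2p+x\cdot\nabla p$ has zero distributional gradient. After subtracting a constant, *we always take $p$ to be $C^1$ and $(-2)$-homogeneous.*

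**Lemma 4.** *A field $u\in X$ is a self-similar solution if and only if*

$$u=G*f-Q(u,u). \tag{4}$$

*In that case $\|u\|_{C^{2,\alpha}(D)}$ is bounded in terms of $n$, $\alpha$ and upper bounds for $F$ and $\|u\|_\infty$. If $f$ is smooth away from the origin, so is $u$.*

*Proof.* Let $U=G*f-Q(u,u)$. The kernel $G$ is symmetric, even and divergence free. Testing against gradients and against divergence-free fields, and using Fubini's theorem and (2), we find that in $\mathcal D'(\mathbb R^n)$

$$\operatorname{div}U=0,\qquad -\Delta U+\operatorname{div}(u\otimes u)-f\ \text{ is a gradient}. \tag{5}$$

Suppose $u$ is a self-similar solution. Then (1) holds in $\mathcal D'(\mathbb R^n)$, because the boundary terms on a small sphere $|x|=r$ are $O(r^{n-3})$. So $u-U$ is divergence free and its Laplacian is a gradient, whence $\Delta^2(u-U)=0$ in $\mathbb R^n$. By Weyl's lemma $u-U$ is smooth at the origin. Being $(-1)$-homogeneous, it vanishes.

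Conversely, suppose $u=U$. Then $u\in C^\alpha(D)$ by (3). By (2) and the interior Schauder estimates for the Laplacian, convolution with $G$ maps compactly supported $C^{\ell,\alpha}$ fields boundedly into $C^{\ell+2,\alpha}_{\rm loc}$. Apply this to $\zeta f$ and $\zeta u_ju$. The remaining parts of $f$ and $u_ju$ are supported away from $\overline D$, so their contributions can be differentiated under the integral sign. This gives, for $\ell=0,1,2,\dots$,

$$\|u\|_{C^{\ell+1,\alpha}(D)}\le C(n,\ell,\alpha)\Big(\|f\|_{C^{\max(\ell-1,0),\alpha}(D)}+\|u\|^2_{C^{\ell,\alpha}(D)}\Big)$$

whenever the right side is finite. The cases $\ell=0,1$ give the $C^{2,\alpha}$ bound, and induction gives smoothness for smooth $f$. By (5), $u$ solves (1). $\square$

## 3. Proof of Proposition 2

In this section $c$ and $C$ are positive constants depending only on $n$ and $\Lambda$. Let $u$ be a self-similar solution, and put

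$$H=p+\tfrac12|u|^2,\qquad a=x\cdot u .$$

Take the scalar product of the momentum equation with $u$. Take its scalar product with $x$, using $x\cdot\nabla p=-2p$. Take its divergence in the sense of distributions. The three results are

$$|\nabla u|^2+\operatorname{div}\big(Hu-\tfrac12\nabla|u|^2\big)=f\cdot u, \tag{6}$$

$$\operatorname{div}(au-\nabla a)=2H+x\cdot f, \tag{7}$$

$$\Delta p+\partial_i\partial_j(u_iu_j)=\operatorname{div}f. \tag{8}$$

Since $\partial_i\partial_j(u_iu_j)=\partial_iu_j\,\partial_ju_i\le|\nabla u|^2$, subtracting (8) from (6) gives, in distributions,

$$-\Delta H+u\cdot\nabla H\le f\cdot u-\operatorname{div}f. \tag{9}$$

For a locally Lipschitz $d$-homogeneous field $Y$, the divergence theorem on an annulus gives

$$\int_S\operatorname{div}Y=(n-1+d)\int_Sx\cdot Y. \tag{10}$$

In particular, (6) yields

$$\int_S|\nabla u|^2+(n-4)\int_S\big(|u|^2+Ha\big)=\int_Sf\cdot u. \tag{11}$$

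Our main task is to find $\delta=\delta(n,\Lambda)\in(0,1)$ such that

$$\int_D|u(x)|^2\,|x-y|^{2-n-\delta}\,dx\le CF\qquad\text{for all }y\in S. \tag{$*$}$$

For $n=4$ this is immediate. Indeed, (11) gives $\|\nabla u\|_2\le CF$, so $\|u\|_6\le CF$ by the Sobolev inequality on $S^3$. Hölder's inequality then gives $(*)$ with $\delta=\frac12$, since $|x|^{-5/2}\in L^{3/2}_{\rm loc}(\mathbb R^4)$.

In Steps 1–4 we prove $(*)$ for $n\ge5$. Put

$$\theta=\frac{(n-1)(n-2)}{2(n-3)}>\frac n2,\qquad A=F+\|H_+\|_\theta,\qquad N=A+A^{3/2}.$$

### Step 1. The energy is controlled by $H_+$

By (7) and (10), $(n-2)\|a\|_2^2=\int_S(2H+x\cdot f)$. Writing $H=2H_+-|H|$, we get

$$\|a\|_2^2+\|H\|_1\le CA.$$

Multiplying (7) by $a_+$ gives

$$a_+(2H+x\cdot f)=|\nabla a_+|^2+\operatorname{div}\big(\tfrac12a_+^2u-a_+\nabla a\big).$$

By (10), the last term has integral $\frac{n-2}2\int_Sa_+^3\ge0$ over $S$. So $-\int_SHa_+\le\int_S|f|\,a_+$. Since $\theta\ge2$, it follows that

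$$-\int_SHa\le\int_S(|f|+H_+)|a|\le CA^{3/2}.$$

Now (11) and Young's inequality give $\|\nabla u\|_2^2\le C(F^2+A^{3/2})$. As $F^2\le\Lambda A$ and $p=H-\frac12|u|^2$, we conclude that

$$\|u\|_2^2+\|p\|_1\le CN. \tag{12}$$

### Step 2. The potentials of $|u|$ and $|H|$

Let $y\in D$ and $-\frac12\le\delta\le n^{-2}$. Until $\delta$ is fixed at the end of Step 4, all constants are independent of $y$ and $\delta$. Put

$$\rho=|x-y|,\qquad e=\frac{x-y}{\rho},\qquad\omega=\rho^{2-n-\delta},\qquad\phi=\frac{\rho^2\omega}{n-4+\delta}.$$

Then

$$\nabla\phi=-\rho\,\omega\,e,\qquad\nabla^2\phi=\omega\big((n-2+\delta)\,e\otimes e-I\big),\qquad\Delta\phi=-(2-\delta)\,\omega .$$

Substituting $p=H-\frac12|u|^2$, we obtain

$$u_iu_j\,\partial_i\partial_j\phi+p\,\Delta\phi=\omega\Big((n-2+\delta)(u\cdot e)^2-(2-\delta)H-\frac\delta2|u|^2\Big).$$

Test (8) with $\zeta\phi$. This is allowed because $\zeta\phi\in W^{2,1}$ and $u,p,f$ are locally bounded. The force contributes at most $CF$ in absolute value. The terms in which a derivative falls on $\zeta$ are supported where $\rho\ge\frac16$, so they are bounded by $CN$, by (12). Drop the term $(u\cdot e)^2$ and write $-H=|H|-2H_+$. This gives

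$$\int\zeta\omega\Big((2-\delta)|H|-\frac\delta2|u|^2\Big)\le CN+5\int\zeta\omega H_+\le CN. \tag{13}$$

The last step is Hölder's inequality. The function $\zeta\omega$ is bounded in $L^{\theta/(\theta-1)}(\mathbb R^n)$ because

$$\delta\le n^{-2}<\frac4{(n-1)(n-2)}=2-\frac n\theta .$$

With $\delta=0$, (13) bounds $K(|H|)$. With $\delta=-\frac12$, it gives $\int_D|u|^2\rho^{5/2-n}\le CN$. Since $\int_D\rho^{3/2-n}\le C$, the Cauchy–Schwarz inequality then bounds $K(|u|)$. Thus

$$K(|H|)\le CN,\qquad K(|u|)\le CN^{1/2}. \tag{14}$$

### Step 3. First use of Lemma 3: the bound for $H_+$

Put $m=\frac{n-2}2$, $w=H_+^{m/2}$ and $V=1+|u|$. Testing (9) with $\zeta H_+^{m-1}$ and integrating by parts gives

$$\frac{4(m-1)}{m^2}\int\zeta|\nabla w|^2\le\frac1m\int w^2(\Delta\zeta+u\cdot\nabla\zeta)+CF\int\zeta\,Vw^{2-2/m}. \tag{15}$$

To justify this, use the nonnegative Lipschitz test function $\zeta\big((H_++\eta)^{m-1}-\eta^{m-1}\big)$ and let $\eta\downarrow0$. The left side then contains $(H_++\eta)^{m/2}$ in place of $w$, and the right side converges to that of (15). Hence $w\in W^{1,2}(D)$, and (15) follows by weak lower semicontinuity.

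The first integral on the right of (15) vanishes. Indeed, $w^2$ is $(2-n)$-homogeneous and $\zeta$ is radial. In polar coordinates the integral is therefore a linear combination of $\int_0^\infty r\zeta''\,dr=0$ and $\int_0^\infty\zeta'\,dr=0$.

By homogeneity, Hölder's inequality, Lemma 3 and the trivial bound $\int_DV\le CK(V)$, we get

$$\|w\|^2_{W^{1,2}(D)}\le CF\Big(\int_DV\Big)^{1/m}\Big(\int_DVw^2\Big)^{1-1/m}\le CF\,K(V)\,\|w\|_{W^{1,2}(D)}^{2-2/m}.$$

The Sobolev inequality on the $(n-1)$-dimensional sphere and (14) now give

$$\|H_+\|_\theta=\|w\|^{2/m}_{2(n-1)/(n-3)}\le CF\,K(V)\le CF(1+N^{1/2}).$$

Thus $A\le CF(1+A^{3/4})$. Since $F\le\Lambda$, this implies first $A\le C$ and then $A\le CF$. Hence

$$N\le CF. \tag{16}$$

### Step 4. Second use of Lemma 3: proof of $(*)$

Let $y\in S$ and $0<\delta\le n^{-2}$, with $\rho,\omega,\phi$ as in Step 2. Now put

$$V=F+|H|,\qquad v=\rho\,\omega^{1/2}u,\qquad E=\int_D\big(\rho^2|\nabla u|^2+|u|^2\big)\,\omega .$$

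The number $E$ is finite because $u$ is $C^1$. The product rule gives $\|v\|^2_{W^{1,2}(D)}\le CE$. Outside $D$ we have $\rho\ge\frac12$, so (12), (13), (14) and (16) give

$$K(V)\le CF,\qquad\int_DV\omega\le CF+\delta E. \tag{17}$$

Test the energy identity (6) with the same function $\zeta\phi$:

$$\int\Big(|\nabla u|^2\zeta\phi-\tfrac12|u|^2\Delta(\zeta\phi)\Big)=\int\Big(Hu\cdot\nabla(\zeta\phi)+\zeta\phi\,f\cdot u\Big).$$

We have $\phi\ge c\rho^2\omega$ and $-\Delta\phi\ge\omega$. The terms on the left containing derivatives of $\zeta$ are bounded by $C\|u\|_2^2\le CF$. So the left side is at least $cE-CF$.

On the right, the integral over $D$ is at most $C\int_DV|u|\rho\omega$. The integral outside $D$ is at most $C\int_DV|u|$ by homogeneity, and so obeys the same bound, since $\rho\omega\ge c$ in $D$.

By the Cauchy–Schwarz inequality, Lemma 3 applied to the components of $v$, and (17),

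$$\begin{aligned}
E&\le CF+C\int_DV|u|\,\rho\,\omega\\
&\le CF+C\Big(\int_DV\omega\Big)^{1/2}\Big(\int_DV|v|^2\Big)^{1/2}\\
&\le CF+C\,(F+\delta E)^{1/2}(FE)^{1/2}.
\end{aligned}$$

Young's inequality and $F\le\Lambda$ give

$$E\le C_1F\,(1+\delta E),$$

where $C_1=C_1(n,\Lambda)$ does not depend on $\delta$ or $y$. Choose $\delta=\min\{n^{-2},(2C_1\Lambda)^{-1}\}$. Then $E\le2C_1F$, which proves $(*)$.

### Step 5. The pointwise bound

Now let $n\ge4$. Assume $M=\|u\|_\infty>0$ and choose $y\in S$ with $|u(y)|=M$. By (3) and (4),

$$M\le CF+C\int_{\mathbb R^n}|u(x)|^2|x-y|^{1-n}\,dx .$$

By homogeneity, the integral outside $D$ is at most $C\|u\|_2^2$, which is at most $CF$ by $(*)$. Split $D$ at $|x-y|=r$. Use $|u|\le2M$ on the inner part and $(*)$ on the outer part. For every $r>0$ this gives

$$M\le C_2\big(F+M^2r+Fr^{\delta-1}\big).$$

Taking $r=(2C_2M)^{-1}$, we get $M\le CF(1+M^{1-\delta})$. This implies first $M\le C$ and then $M\le CF$. $\square$

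## 4. Proof of Theorem 1

**Existence and regularity.** Schaefer's theorem [GT, Theorem 11.3] states that a continuous compact map $T$ of a Banach space into itself has a fixed point, provided the solutions of $v=\lambda T(v)$, $0<\lambda\le1$, form a bounded set.

By (3) and the Arzelà–Ascoli theorem, the map $T(v)=G*f-Q(v,v)$ is continuous and compact on $X$. If $v=\lambda T(v)$, then $u=\lambda v$ satisfies

$$u=G*(\lambda^2f)-Q(u,u).$$

By Lemma 4, $u$ is a self-similar solution with force $\lambda^2f$. Proposition 2 with $\Lambda=1+F$ gives $\lambda\|v\|_\infty\le C\lambda^2F$, so $\|v\|_\infty\le CF$.

Hence $T$ has a fixed point. By Lemma 4 and Proposition 2, it is a self-similar solution with the properties stated in parts 1 and 2.

**Uniqueness.** Let $F\le1$, and let $u,v$ be self-similar solutions. By Lemma 4,

$$u-v=-Q(u-v,u)-Q(v,u-v).$$

By (3) and Proposition 2 with $\Lambda=1$, we have $\|u-v\|_\infty\le C(n)F\,\|u-v\|_\infty$. So $u=v$ when $C(n)F<1$. $\square$

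## References

[B] J. Bang, C. Gui, H. Liu, Y. Wang, C. Xie, *On the existence of self-similar solutions to the steady Navier–Stokes equations in high dimensions*, arXiv:2510.10488 (2025).

[FR1] J. Frehse, M. Růžička, *On the regularity of the stationary Navier–Stokes equations*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 63–95.

[FR2] J. Frehse, M. Růžička, *Existence of regular solutions to the stationary Navier–Stokes equations*, Math. Ann. 302 (1995), 699–717.

[Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

[GLWX] C. Gui, H. Liu, Y. Wang, C. Xie, *Self-similar solutions to the steady Navier–Stokes equations in arbitrarily high dimensions*, arXiv:2610.09840 (2026).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

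[LY] Y. Y. Li, Z. Yang, *Regular solutions of the stationary Navier–Stokes equations on high dimensional Euclidean space*, Comm. Math. Phys. 394 (2022); arXiv:2101.03640.

[M] Q. Ma, *Homogeneous solutions of the stationary Navier–Stokes equations in arbitrary dimension*, arXiv:2610.11301 (2026).

[Sh] Z. Shi, *Self-similar solutions of stationary Navier–Stokes equations*, J. Differential Equations 264 (2018).

[Sv] V. Šverák, *On Landau's solutions of the Navier–Stokes equations*, J. Math. Sci. 179 (2011); arXiv:math/0604550.

[WY] W. Wang, G. Yang, *Regular solutions of the stationary Navier–Stokes equations in arbitrarily high dimensions*, arXiv:2609.24206 (2026).
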